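\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{xspace,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\hpp}{{\sc Hierarchical Partial Planarity}\xspace}
\newcommand{\mwr}{{\sc Monotone Weak Realizability}\xspace}
\newcommand{\bcp}{{\sc Bottleneck-Constrained Planarity}\xspace}
\newcommand{\T}{\mathcal{T}}
\newcommand{\skel}{\operatorname{skel}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\algocase}[1]{\smallskip\noindent\textbf{\boldmath#1}}

\title{Hierarchical Partial Planarity in Linear Time,\\ for Any Number of Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider graphs whose edges have weights expressing their importance, together with a rule that specifies which pairs of weights may cross. The rule is \emph{monotone} if lowering the weight of an edge never turns an allowed crossing into a forbidden one. Angelini and Bekos suggested that monotonicity might make it tractable to decide whether a drawing without forbidden crossings exists, and they gave a polynomial-time algorithm for three levels of importance. We show that the problem can be solved in linear time for every monotone rule. The number of levels is part of the input, and no connectivity assumption is needed.
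\end{abstract}

\section{Introduction}
\label{sec:introduction}

When a graph cannot be drawn without crossings, one would like the crossings to fall on the edges that matter least. The simplest model of this wish is {\sc Partial Planarity}~\cite{partial}, in which a prescribed set of edges has to be crossing-free and the remaining edges may cross each other. Schaefer~\cite{picking} solved this problem in polynomial time with a Hanani--Tutte approach, and Da Lozzo and Rutter~\cite{streamed} later solved it in linear time. At the other extreme lies {\sc Weak Realizability}, in which the pairs of edges that may cross are arbitrary. This problem is NP-hard~\cite{kratochvil}.

Angelini and Bekos~\cite{ab} proposed a framework between the two. Edges have weights, the weights of two edges determine whether they may cross, and an edge that may cross an edge $e$ may also cross all edges that are not heavier than $e$. They suggested that the last assumption could lead to tractability, and they studied a case with three weights, called \hpp. Here the edges are \emph{primary}, \emph{secondary}, or \emph{tertiary}, and a crossing is allowed only between a tertiary edge and a secondary or tertiary one. Their main theorem is an $O(|V|^3\cdot|E_t|)$-time algorithm, where $E_t$ is the set of tertiary edges, for instances whose primary and secondary edges form a biconnected graph. They asked about instances that are not biconnected, and about more than three levels, starting with the biconnected case of four. The abstract of the journal version~\cite{abjournal}, whose full text we could not consult, states a polynomial bound for three levels with no connectivity hypothesis. We therefore regard polynomiality for three levels as known. We know of no linear bound for three levels and of no polynomial bound for four.

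In this paper we treat the whole framework, which we call \mwr. An instance consists of a simple graph $G=(V,E)$, weights $w\colon E\to\{1,\dots,k\}$, and a symmetric relation ``may cross'' on the weights, such that if $i$ may cross $j$ and $j'\le j$, then $i$ may cross $j'$. The relation is given by thresholds $\tau(1),\dots,\tau(k)$, where $i$ may cross $j$ if and only if $j\le\tau(i)$. Since only the order of the weights matters, we assume $k=O(|V|+|E|)$. The question is whether $G$ has a drawing in which all crossings are allowed. For example, the rule $i+j\le k$ gives {\sc Partial Planarity} for $k=2$ and \hpp for $k=3$.

Our main contribution is a deterministic $O(|V|+|E|)$-time algorithm for \mwr on the word RAM (Theorem~\ref{th:main}). The hidden constant does not depend on $k$. The algorithm rests on a formulation in terms of an ultrametric on the faces of an embedding (Section~\ref{sec:formulation}). Because of the ultrametric inequality, the choices among many alternatives can be made greedily, along minimum spanning trees. We do so for connected components and blocks in Section~\ref{sec:blocks}, and for parallel compositions in Section~\ref{sec:algorithm}. The remaining choices are binary and are governed by linear equations.

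Section~\ref{sec:preliminaries} collects definitions and tools, and Section~\ref{sec:conclusions} lists open problems.

\section{Preliminaries}
\label{sec:preliminaries}

We draw graphs on the oriented sphere. The interior of an edge contains no vertex, and two edges \emph{cross} if their interiors meet. All embeddings are planar. A face \emph{at} a vertex $x$ is a face incident to $x$, and a set of faces \emph{touches} $x$ if it contains a face at $x$.

Let $H$ be an embedded graph with edge weights in $\{1,\dots,k\}$. The \emph{distance} $d(f,g)$ of two faces is the least $t\ge0$ such that some dual path from $f$ to $g$ uses only edges of weight at most $t$. All distances are at most $k$, and
\begin{equation}\label{eq:ultra}
d(f,h)\le\max\{d(f,g),d(g,h)\}.
\end{equation}
Hence the \emph{balls} $B(f,t)=\{g: d(f,g)\le t\}$ of a fixed radius $t$ partition the faces into sets that are connected in the dual. At most two disjoint connected sets of faces can touch the same three vertices, since $K_{3,3}$ is not planar.

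\algocase{SPQR-trees.} We use the SPQR-tree $\T$ of a biconnected planar graph $H$ in the version without Q-nodes. It has linear size and can be built in linear time~\cite{dt,gm}. The skeleton $\skel(\mu)$ of a node $\mu$ is a cycle (S-node), a bundle of at least three parallel edges (P-node), or a triconnected graph (R-node). Its edges are edges of $H$ or \emph{virtual edges}. Each edge of $\T$ corresponds to two twin virtual edges, and to a separation of $H$ into two parts sharing two vertices. We need the following standard facts.
\begin{enumerate}[(S1)]
\item The nodes whose skeleton contains a vertex $x$ form a subtree $\T_x$. Two skeletons share at most two vertices.
\item The embeddings of $H$ arise by embedding the skeletons independently. Each face of $\skel(\mu)$ corresponds to a face of $H$, called a \emph{face of $\mu$}, which is incident to the same vertices of $\skel(\mu)$. Each face at $x$ is a face of some node of $\T_x$.
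\item The two faces incident to a virtual edge are its \emph{sides}. Twins have the same sides in $H$, so we also speak of the sides of an edge of $\T$. We root $\T$ and direct twins in the same way. Side $0$ is the face on the left in the parent skeleton and on the right in the child skeleton, and side $1$ is the other one.
\item Each vertex outside $\skel(\mu)$ and each face that is not a face of $\mu$ lies \emph{behind} a unique virtual edge $e$ of $\skel(\mu)$. A dual path can leave the faces behind $e$ only through a side of $e$. The faces at a vertex behind $e$ are behind $e$ or are sides of $e$. A vertex of $\skel(\mu)$ that is incident to a face behind $e$ is an endpoint of $e$.
\end{enumerate}
In particular, a dual path from a face of $\mu$ to a face of $\nu$ contains a side of every edge on the path from $\mu$ to $\nu$ in $\T$. We will also \emph{split off} two edges of a P-skeleton that has at least four edges: we replace them by a new virtual edge, whose twin forms a new P-skeleton with them. The resulting tree represents the embeddings in which the two edges are consecutive, and the facts above remain valid for these embeddings.

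\algocase{Algorithmic tools.} We work on a word RAM with words of logarithmic length. All keys are integers of linear magnitude, so sorting and batches of predecessor queries take linear time by radix sort. When a task arises in many blocks or skeletons, we sort for all of them together. Lowest common ancestors (LCAs), level ancestors, and range minima take constant time after linear preprocessing~\cite{lca,level}. Minimum spanning trees with integer costs take linear time~\cite{fw}. A sequence of edge contractions and find operations on a tree that is known in advance takes linear time~\cite{gt}. It follows that the next three tasks take linear time.
\begin{enumerate}[(T1)]
\item \emph{Kruskal trees.} Insert the edges of a connected graph by increasing cost, with ties broken in a fixed way. The components that arise are the \emph{clusters}, and they form the binary \emph{Kruskal tree}. We build it by contracting the edges of the minimum spanning tree in order. LCA queries in it give distances of faces and, when the graph is a tree, maxima on paths. For a dual graph, every ball is an interval in the order of the leaves, and a batch of such intervals is found during the contractions.
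\item \emph{Turns.} A \emph{turn} of a path is a pair of consecutive edges. Given paths with values in a rooted tree, specified by their ends, we can list all edges and turns that are used, each with the least value of a path using it. Indeed, a path consists of at most two \emph{vertical} parts, each leading from a node to an ancestor, and at most one turn between them. A turn in a vertical part is determined by its lower edge. So it suffices to scan vertical paths by increasing value and to contract each edge at its first visit.
\item \emph{Projections.} Given subtrees of a tree as lists of nodes, we can answer a batch of queries for the node of a given subtree that is nearest to a given node $\nu$. The answer is the lowest ancestor of $\nu$ in the subtree if there is one, and the top of the subtree otherwise. One depth-first search with a stack per subtree finds all answers.
\end{enumerate}

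\section{Problem Formulation \& Relationships to Other Problems}
\label{sec:formulation}

An instance of \bcp consists of a simple graph $H$ with edge weights in $\{1,\dots,k\}$, a set of \emph{tokens}, each \emph{anchored} at a vertex, and a set of \emph{links} $(p,q,t)$, where $p,q$ are tokens and $t\in\{0,\dots,k\}$ is a \emph{tolerance}. A \emph{solution} is an embedding of $H$ together with a face $\varphi(p)$ at the anchor of each token $p$, such that $d(\varphi(p),\varphi(q))\le t$ for each link $(p,q,t)$. Links of tolerance $k$ are always satisfied, so they can be added freely.

An instance is \emph{plain} if each token belongs to exactly one link and the two anchors of each link differ. We then write a link as $\langle x,y,t\rangle$, where $x$ and $y$ are the anchors. It asks for a ball of radius $t$ that touches $x$ and $y$. Instances that are not plain will appear when we split $H$ into blocks.

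\begin{theorem}\label{th:formulation}
\mwr reduces in linear time to plain instances of \bcp.
\end{theorem}
\begin{proof}
Call a weight $i$, and the edges of that weight, \emph{light} if $i$ may cross $i$, and \emph{heavy} otherwise. Let $j\le i$. If $i$ is light, then $i$ may cross $j$. If $i$ may cross $j$, then $j$ is light, by symmetry and monotonicity. So any two light edges may cross, and no two heavy edges may cross. Let $H$ consist of $V$ and the heavy edges, and create a link $\langle x,y,\tau(i)\rangle$ for each light edge $xy$ of weight $i$.

A drawing of $G$ has no forbidden crossing if and only if it is planar on $H$ and each light edge of weight $i$ avoids the edges of $H$ of weight greater than $\tau(i)$. Given a planar drawing of $H$, the light edges can be drawn independently of each other. A suitable curve for $xy$ exists exactly when a face at $x$ and a face at $y$ have distance at most $\tau(i)$.
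\end{proof}

Plain instances with two weights and all tolerances equal to the smaller one are the instances of {\sc Facial-Constrained Core Planarity}, the auxiliary problem of~\cite{ab}. Theorem~\ref{th:formulation} extends the reduction given there.

Monotonicity cannot be dropped, already for four weights. Suppose that $i$ may cross $j$ exactly when $i\ne j$ and $i,j\le3$. This is {\sc Simultaneous Embedding with Fixed Edges} ({\sc Sefe}) for three graphs with sunflower intersection, where weight $4$ marks the common edges, and it is NP-complete~\cite{theory,adn}. {\sc Sefe} is polynomial for two graphs with a connected common graph~\cite{ft,sync}. That result does not cover our problem, whose natural translation to {\sc Sefe} has a separate graph for each light edge and possibly disconnected intersections.

From now on we assume that $H$ is planar, as the instance is negative otherwise.

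\section{Reduction to Biconnected Instances}
\label{sec:blocks}

\begin{lemma}\label{le:connected}
In linear time, one can add bridges to the graph of a plain instance so that it becomes connected and the answer does not change.
\end{lemma}
\begin{proof}
Add links of tolerance $k$ so that the links connect all components of $H$. Let $\langle x,y,t\rangle$ have least tolerance among the links between different components. We claim that adding an edge $xy$ of weight $1$ does not change the answer. Deleting an edge from a solution leaves a solution, so only one direction needs a proof.

Take a solution for $H$ and a simple closed curve that avoids $H$ and separates $x$ from $y$. It splits $H$ into embedded graphs $A\ni x$ and $B\ni y$. The dual of $H$ arises from the duals of $A$ and $B$ by identifying a face $a$ of $A$ with a face $b$ of $B$. Since $\langle x,y,t\rangle$ is satisfied, there are a face $a'$ of $A$ at $x$ and a face $b'$ of $B$ at $y$ with $d_A(a,a')\le t$ and $d_B(b,b')\le t$. Combine $A$ and $B$ by identifying $a'$ with $b'$ instead, and draw $xy$ in this face. Links inside $A$ or inside $B$ are unaffected. Links between $A$ and $B$ have tolerance at least $t$, so they remain satisfied by~\eqref{eq:ultra}.

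Applying the claim repeatedly adds the edges of a minimum spanning tree of the multigraph that the links form on the components.
\end{proof}

Now let $H$ be connected. For a cutvertex $v$ and a block $D\ni v$, let $C_v(D)$ be the component of $H-v$ that contains $D-v$. We define a multigraph on the blocks containing $v$. It has an edge $DD'$ of cost $t$ for each link of tolerance $t$ between $C_v(D)$ and $C_v(D')$, where $D\neq D'$, and a spanning star of edges of cost $k$. Let $M_v$ be a minimum spanning tree of this multigraph. The union $\mathcal B$ of the trees $M_v$ is a tree on the blocks of $H$, in which the blocks containing any given vertex form a subtree.

We define an instance on each block. For each edge $DD'$ of $M_v$, we create a token $p(D,D')$ in $D$ and a token $p(D',D)$ in $D'$, both anchored at $v$. For each link $\langle x,y,t\rangle$, let $D_1,\dots,D_r$ be the shortest path in $\mathcal B$ with $x\in D_1$ and $y\in D_r$. We give the token at $x$ to $D_1$ and the token at $y$ to $D_r$. The \emph{entry token} of $D_i$ is the token at $x$ if $i=1$, and $p(D_i,D_{i-1})$ otherwise. The \emph{exit token} is defined symmetrically. In each $D_i$ we link these two tokens with tolerance $t$. Of several links between the same tokens we keep one of least tolerance.

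\begin{lemma}\label{le:blocks}
A connected plain instance is positive if and only if the instances of all its blocks are positive. These instances have linear total size and can be computed in linear time.
\end{lemma}
\begin{proof}
Suppose that every block has a solution. Add the blocks one by one along $\mathcal B$. To attach $D'$ to $D$ at $v$, insert it at $v$ so that the faces $\varphi(p(D,D'))$ and $\varphi(p(D',D))$ become one face. This identifies two nodes of the duals and keeps all incidences of faces with vertices. Every original link is then satisfied, by applying~\eqref{eq:ultra} along its path in $\mathcal B$.

Conversely, take a solution $\varphi$ for $H$ and restrict the embedding to a block $D$. Each face $f$ of $H$ lies in a face $[f]$ of $D$, and $d_D([f],[g])\le d_H(f,g)$. For each other block $D'$ sharing a vertex $v$ with $D$, the connected graph $C_v(D')$ lies in a single face $[D']$ of $D$, which is incident to $v$. Place $p(D,D')$ in $[D']$, and place each original token $p$ of $D$ in $[\varphi(p)]$.

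Consider a link $\langle x,y,t\rangle$ with tokens $p,q$ and with $D=D_i$. We have $d_D([\varphi(p)],[\varphi(q)])\le t$. By symmetry, it suffices to show that the entry token is within distance $t$ of $[\varphi(p)]$. This is trivial for $i=1$. Otherwise let $v$ be the common vertex of $D_{i-1}$ and $D_i$, and let $D_a,\dots,D_b$ be the blocks of the path that contain $v$, so that $a<i\le b$. The path is shortest, so $v\ne x,y$, and hence $x\in C_v(D_a)$ and $y\in C_v(D_b)$. The link thus gives an edge $D_aD_b$ of cost $t$ in the multigraph of $v$. As $M_v$ is minimum, all edges $D_jD_{j+1}$ with $a\le j<b$ cost at most $t$. Each of them stems from a satisfied link or has cost $k$. Therefore $d_D([D_j],[D_{j+1}])\le t$ for $a\le j<i-1$. Since $[\varphi(p)]=[D_a]$, inequality~\eqref{eq:ultra} gives $d_D([\varphi(p)],[D_{i-1}])\le t$, as required.

To compute the trees $M_v$, we need only the cheapest among parallel edges, and these are given by (T2) on the block-cutvertex tree. The ends of the paths in $\mathcal B$ are found by (T3). Each path gives at most two links in its end blocks, and all other links are given by (T2) on $\mathcal B$.
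\end{proof}

A block that is a single edge has one face, so its instance is positive. It remains to treat biconnected graphs with at least three vertices.

\section{Biconnected Bottleneck-Constrained Planarity}
\label{sec:algorithm}

In this section $H$ is biconnected, $\T$ is its SPQR-tree, and tokens and links are arbitrary.

\subsection{High-Level Description of the Algorithm}

A solution involves three kinds of choices: a face for each token, an order for the edges of each P-skeleton, and a flip for each other skeleton. The algorithm has three steps.

In Step~1, we replace the tokens by new ones, each of which has to choose between at most two faces of one skeleton. In Step~2, we split the P-nodes until each has only three edges, without losing solvability. After that, every skeleton has a unique embedding up to reflection. In Step~3, we express the links by equations over $\mathbb F_2$ with two variables each. These equations play the role of the bags of~\cite{ab}. Equations of this kind were used by Bl\"asius and Rutter~\cite{br} to describe relative positions of disjoint cycles.

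A direct implementation of these steps takes polynomial time. For linear time we need two subroutines, which we defer to Section~\ref{se:subroutines}.

\subsection{Detailed Description of the Algorithm}

We first show that distances can be evaluated within skeletons. For a virtual edge $e$, and for the corresponding edge of $\T$, let $\lambda(e)$ be the distance in $H$ between its sides. For any other skeleton edge, let $\lambda(e)$ be its weight in $H$. We use $\lambda$ as the weight function of the skeletons.

\begin{lemma}\label{le:local}
The values $\lambda(e)$ do not depend on the embedding of $H$. In every embedding the following hold.
\begin{enumerate}[(i)]
\item Two faces of $\mu$ have the same distance in $\skel(\mu)$ as in $H$.
\item Let $f$ be a face of $\mu$, let $g$ be a face of $\nu$, and let $\varepsilon_1,\dots,\varepsilon_r$ be the edges of the path from $\mu$ to $\nu$ in $\T$. Then $d(f,g)\le t$ if and only if one can select a side $h_i$ of each $\varepsilon_i$ so that consecutive faces in $f,h_1,\dots,h_r,g$ have distance at most $t$ in the corresponding skeleton.
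\end{enumerate}
\end{lemma}
\begin{proof}
By planar duality, two faces have distance greater than $t$ if and only if they are separated by a cycle whose weights all exceed $t$. A cycle separates the sides of a virtual edge if and only if it has edges in both parts of the corresponding separation. This condition does not involve the embedding.

For (i), each dual edge of the skeleton can be replaced by a dual path of $H$ whose weights are not larger. Conversely, cut a simple dual path of $H$ at the faces of $\mu$. By (S4), each resulting subpath crosses a single non-virtual edge $e$ of the skeleton or joins the two sides of a virtual edge $e$. In both cases it contains an edge of weight at least $\lambda(e)$.

For (ii), if $d(f,g)\le t$, then $B(f,t)$ contains a side of each $\varepsilon_i$, and we select these sides. The converse follows from (i) and~\eqref{eq:ultra}.
\end{proof}

We call the inequalities in (ii) \emph{local conditions}. Once the names of the selected sides are fixed, each local condition depends on the embedding of one skeleton only. We compute $\lambda$ by (T1) from an arbitrary embedding of $H$. For each S- and R-skeleton we fix a \emph{reference embedding}, and we identify its faces with those of its mirror image.

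\algocase{Step 1: Two faces for each token.} In a \emph{listed instance}, a token has no anchor. Instead, it has a \emph{home}, which is an S- or R-node, and a \emph{list} of at most two faces of its home, in one of which it must be placed.

\begin{lemma}\label{le:lists}
An equivalent listed instance on $H$ can be computed in linear time.
\end{lemma}
\begin{proof}
Add three tokens at distinct vertices, and add links of tolerance $k$ until the links connect all tokens. Consider the Kruskal tree of the links, with tolerances as costs. Call a cluster \emph{small} if its set of anchors is a single vertex, or consists of two vertices of a common skeleton. Singletons are small and the root is not. The maximal small clusters partition the tokens, and they will be the new tokens. We keep the links between different such clusters.

Let $X$ be a maximal small cluster, let $X^+$ be its parent, and let $t_X$ be the tolerance of the link that creates $X^+$. Every link leaving $X$ has tolerance at least $t_X$. By~\eqref{eq:ultra}, we obtain:
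\begin{quote}
($\dagger$) If, for all $X$ simultaneously, the tokens of $X$ are moved by distance at most $t_X$, then satisfied links between different clusters stay satisfied.
\end{quote}
Since $X^+$ is not small, it has anchors $u,v,z$ with the following properties. The anchor set of $X$ is $\{u\}$ or $\{u,v\}$. Moreover, either $u,v,z$ are distinct, or $z=v$ and $\T_u\cap\T_v=\emptyset$.

We define when a ball of radius $t_X$, in $H$ or in a skeleton, is \emph{suitable} for $X$. If $X$ has one anchor, the ball has to touch $u$. If $X$ has two, let $t'_X\le t_X$ be the least tolerance of a link in $X$ between tokens with different anchors. Then the ball has to contain a ball of radius $t'_X$ that touches $u$ and $v$. In both cases, the tokens of $X$ can be placed in a suitable ball so that all links inside $X$ are satisfied, using one face for each anchor.

\emph{The home.} Let $\pr_x$ denote the projection onto $\T_x$. The home of $X$ is
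\[
\mu=\pr_u(\pr_v(\nu)),\qquad \nu\in\T_z .
\]
It does not depend on $\nu$. Indeed, if $\T_u\cap\T_v=\emptyset$, then $\mu$ is the node of $\T_u$ nearest to $\T_v$. Otherwise $\mu$ is the projection of $\nu$ onto $\T_u\cap\T_v$. This subtree shares at most one node with $\T_z$ by (S1), so $\mu$ is its unique node nearest to $\T_z$. In both cases $\skel(\mu)$ contains the anchors of $X$. Also, $\mu$ is not a P-node. Otherwise it would lie outside $\T_v$ in the first case and outside $\T_z$ in the second, and all its neighbors would contain both of its vertices, so one of them would be a nearer node.

\emph{The list.} If $v$ or $z$ lies behind a virtual edge of $\skel(\mu)$, we choose one such edge and take its two sides as \emph{candidates}. Otherwise $u,v,z$ are distinct vertices of $\skel(\mu)$. At most two balls of radius $t_X$ of the skeleton touch all three, and we take one candidate from each. The list of $X$ consists of the candidates whose ball of radius $t_X$ in $\skel(\mu)$ is suitable.

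\emph{Equivalence.} Given a solution of the listed instance, place the old tokens of each $X$ in the suitable ball around $\varphi(X)$. By Lemma~\ref{le:local}(i) and ($\dagger$), this solves the original instance.

Conversely, take a solution of the original instance. All tokens of $X^+$ lie in one ball $B$ of radius $t_X$, which therefore touches $u$, $v$, and $z$. By ($\dagger$), it suffices to show that $B$ contains a face of the list of $X$. The nodes that have a face in $B$ form a subtree of $\T$, by (S4). This subtree meets $\T_z$, $\T_v$, and $\T_u$. So it contains some $\nu\in\T_z$, hence $\pr_v(\nu)$, and hence $\mu$.

Let $B'$ be any ball of $H$ that contains a face of $\mu$. By Lemma~\ref{le:local}(i), the faces of $\mu$ in $B'$ form a ball $B'_\mu$ of the skeleton with the same radius. Suppose that $B'$ touches a vertex $x$. By (S4), $B'_\mu$ touches $x$ if $x\in\skel(\mu)$, and $B'_\mu$ contains a side of $e$ if $x$ lies behind $e$.

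Thus $B_\mu$ contains a candidate, and it remains to see that $B_\mu$ is suitable. This is now clear if $X$ has one anchor. If $X$ has two, then $B$ contains a ball $B'$ of radius $t'_X$ that touches $u$ and $v$. If $B'$ contains a face of $\mu$, then $B'_\mu$ is the required ball. Otherwise $B'$ lies behind a single virtual edge $e$, whose endpoints must be $u$ and $v$. Then $B$ contains a side of $e$. This face is incident to both $u$ and $v$, so $B_\mu$ is again suitable.

\emph{Running time.} We propagate up to three distinct anchors per cluster through the Kruskal tree. A batch of projections tests which pairs of anchors share a skeleton, and two more batches give the homes. The virtual edge behind which a vertex $x$ lies corresponds to the first edge of the path from $\mu$ to $\T_x$. The remaining candidates and the suitability tests are provided by Lemma~\ref{le:queries} below.
\end{proof}

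If a list is empty, we reject. Otherwise each link has a path in $\T$ between the homes of its tokens, and Lemma~\ref{le:local}(ii) turns the link into local conditions along this path.

\algocase{Step 2: Three edges for each P-node.}

\begin{lemma}\label{le:parallel}
In linear time, one can split off pairs of edges until all P-skeletons have three edges, in such a way that a positive listed instance has a solution represented by the resulting tree.
\end{lemma}
\begin{proof}
Let $\mu$ be a P-node with $h\ge4$ edges. It is not a home. A link of tolerance $t$ that passes through $\mu$ via the virtual edges $a$ and $b$ gives a \emph{request} $(a,b,t)$. Among parallel requests we initially keep one of least tolerance, so (T2) yields the requests of all P-nodes. We add dummy requests of tolerance $k$, so that the requests form a connected graph on the edges of $\skel(\mu)$.

At any time, each current edge of $\skel(\mu)$ stands for a \emph{group} of original edges. We give it the largest weight in its group. The dual of the skeleton is a cycle in which groups are paths, so these weights give the correct distances. A request is \emph{pending} if it joins two different groups. Fix a total order on the original weights and the requests by their values, with weights preceding requests of equal value. Among the current weights and the pending requests, take the first \emph{item} in this order, and apply the matching rule.
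\begin{enumerate}[P.1]
\item If the item is a request $(a,b,t)$, split off $a$ and $b$.
\item If the item is the weight of an edge $c$, let $(c,a,t)$ be the first pending request at $c$, and split off $c$ and $a$.
\end{enumerate}
We stop after $h-3$ steps.

\emph{Correctness.} Take a solution represented by the current tree, with sides selected for all links as in Lemma~\ref{le:local}(ii). In case P.1, all current weights exceed $t$. So the selected sides of $a$ and $b$ coincide, and $a$ and $b$ are already consecutive.

In case P.2, let $g$ be the side of $a$ selected by the link of the request, or any side of $a$ if the request is a dummy. The weight of $c$ is at most the tolerance of every link through $\mu$, and both sides of $c$ are within distance $t$ of $g$. Remove $c$ from the embedding of $\skel(\mu)$ and reinsert it next to $a$, in $g$. Keep all other skeletons, all tokens, and the names of all selected sides. Only local conditions at $\mu$ can be affected. To evaluate them, we may contract the dual edge of $c$. After this contraction, the dual cycle is the same before and after the move. The sides of the other edges stay where they were, and the sides of $c$ move by distance at most $t$. All links through $c$ have tolerance at least $t$, so all local conditions still hold. We have obtained a solution in which $c$ and $a$ are consecutive.

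\emph{Running time.} We show that the order of the steps can be computed in advance. For this purpose, continue the process formally until one group is left. Each step removes its item and creates no new one, since a merged group inherits the later of two weights. Thus the steps occur in the order of their items. Let $M$ be the minimum spanning tree of the requests under the fixed order. Each step uses the first request leaving some group, so it contracts an edge of $M$, and the groups are subtrees of $M$.

Let $\rho$ be an edge of $M$, let $A$ and $B$ be the clusters that it joins in the Kruskal tree, and let $\lambda(A)$ and $\lambda(B)$ be their last weights in the order. We claim that the item of the step that contracts $\rho$ is the first of $\rho$, $\lambda(A)$, and $\lambda(B)$.

Let $U$ be the union of the groups that meet $A$. As long as $\rho$ is pending, two invariants hold: all edges of $M$ that leave $U$, except $\rho$, come after $\rho$; and $\lambda(A)$ is the last weight in $U$. They hold initially, when $U=A$. Suppose that a step enlarges $U$ by contracting an edge $\rho'\ne\rho$ between a group $a\subseteq U$ and a group $c$ outside $U$. Then $\rho'$ comes after $\rho$. The group $a$ has an earlier pending request, namely $\rho$ or an edge of $M$ inside $A$. So the step applies P.2 to $c$. Hence the weight of $c$ precedes that of $a$, and no pending request at $c$ precedes $\rho'$. Both invariants are preserved. The same argument applies to $B$.

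Consequently, $\rho$, $\lambda(A)$, and $\lambda(B)$ are all still present just before $\rho$ is contracted. If this is done by P.1, the item is $\rho$. If it is done by P.2, applied to a group $c$ meeting $A$, say, then $\rho$ is the first pending request at $c$. So $c\supseteq A$, and the item is $\lambda(A)$. This proves the claim.

We therefore compute the items of all edges of $M$ from the Kruskal tree, sort the edges by their items, and perform the first $h-3$ contractions. A similar reweighting of a minimum spanning tree is used to compute watershed hierarchies~\cite{kruskal}.
\end{proof}

\algocase{Step 3: The equations.} Let $\T$ now be the tree produced by Step~2, with $\lambda$ computed as in Lemma~\ref{le:local}. Fix reference embeddings for the P-skeletons as well.

\begin{lemma}\label{le:equations}
In linear time, one can decide whether the listed instance has a solution represented by $\T$, and find one if it exists.
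\end{lemma}
\begin{proof}
For each node $\mu$, a variable $\sigma_\mu\in\mathbb F_2$ tells whether its skeleton is reflected. For each link and each edge of its path, a variable $s$ gives the name of the selected side. If $f_0,f_1$ are the sides of this edge in the reference embedding of an incident node $\mu$, then the selected face is $f_{s+\sigma_\mu}$. We treat tokens in the same way. A token with home $\mu$ and list $f_0,f_1$, where possibly $f_0=f_1$, has a variable $s$ and is placed in $f_{s+\sigma_\mu}$. Every local condition now has the form
\[
d(f_{s+\sigma_\mu},\,g_{s'+\sigma_\mu})\le t,
\]
where $f_0,f_1,g_0,g_1$ are known faces of the reference embedding of $\mu$. By~\eqref{eq:ultra}, the set $\{(i,j): d(f_i,g_j)\le t\}$ does not have exactly three elements. If it is empty, we reject. Otherwise it is defined by at most two equations of the forms $i=c$, $j=c$, and $i+j=c$, where $c$ is a constant. These become $s+\sigma_\mu=c$, $s'+\sigma_\mu=c$, and $s+s'=c$. Thus the solutions are described by equations with two variables each.

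This system may have quadratic size, so we compress it. Each link has at most three local conditions at the two ends and at the highest node of its path. We write these down directly, using (T1). All other conditions belong to \emph{vertical turns} $a=(\varepsilon,\varepsilon')$, where $\varepsilon$ joins a node $\mu$ to a child and $\varepsilon'$ joins $\mu$ to its parent. The vertical turns form a forest of linear size, in which the parent of $(\varepsilon,\varepsilon')$ is the turn with lower edge $\varepsilon'$.

For such a turn $a$, let $f_0,f_1$ and $g_0,g_1$ be the sides of $\varepsilon$ and $\varepsilon'$ in the reference embedding of $\mu$. Before writing any equation, we go through $\T$ top-down and exchange the names of the sides of $\varepsilon$ where needed, so that the least of the four distances $d(f_i,g_j)$ is attained by a pair $(f_c,g_c)$. Put
\[
\gamma(a)=d(f_c,g_c),\qquad \beta(a)=d(f_{c+1},g_{c+1}),\qquad y_a=\sigma_\mu+c .
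\]
Consider a link of tolerance $t$ that uses $a$, with variables $s,s'$ at $\varepsilon,\varepsilon'$. If $\gamma(a)>t$, we reject; this is tested for all links by path maxima. Otherwise, call an edge $e$ of $\T$ \emph{closed} for the link if $\lambda(e)>t$. By~\eqref{eq:ultra}, there are two cases.
\begin{itemize}
\item Let $\beta(a)\le t$. Then either neither edge is closed and there is no condition, or both are closed, $\lambda(\varepsilon)=\lambda(\varepsilon')$, and the condition is $s=s'$.
\item Let $\beta(a)>t$. We then call $a$ a \emph{stop} of the link. The condition is that $s=y_a$ if $\varepsilon$ is closed, and $s'=y_a$ if $\varepsilon'$ is closed.
\end{itemize}
Call $a$ a \emph{break} if $\lambda(\varepsilon)\ne\lambda(\varepsilon')$. The breaks cut each vertical part of the path of a link into \emph{runs} of edges with equal $\lambda$. The \emph{span} of a run is the set of turns of that vertical part which involve an edge of the run. It is a vertical path in the forest of turns. The two cases say precisely the following: on each closed run, all variables of the link are equal to each other and to $y_a$ for every stop $a$ in the span.

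Only the variables of the first and the last edge of a vertical part occur in other conditions, so we eliminate the rest. For each closed run, we require that
\begin{equation}\label{eq:span}
y_a=y_b\quad\text{for all stops $a,b$ in its span.}
\end{equation}
If the first or the last run is closed and its span has a stop, we also equate the retained variable with $y_a$ for one such stop, found by maximizing $\beta$. If the vertical part is a single closed run, we equate its two retained variables.

The span of a run that is neither first nor last leads from a break to its nearest ancestor that is a break. So there are only linearly many such spans. For each of them, requirement~\eqref{eq:span} for the link of least tolerance implies the requirements for all others. We find these least tolerances by (T2) on the forest of breaks. We are left with linearly many requirements~\eqref{eq:span}, each given by a vertical path and a tolerance. Lemma~\ref{le:stops} below computes the classes of turns whose values $y_a$ they force to be equal, and a class of size $m$ needs $m-1$ equations.

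The final system has linear size and two variables per equation, so a graph traversal solves it. Its solution gives the embeddings of the skeletons and the faces of the tokens.
\end{proof}

\subsection{Two Subroutines and the Running Time}
\label{se:subroutines}

The first subroutine answers queries about a fixed embedding. It uses the common Euler tour of a spanning tree and its cotree, which Holm and Rotenberg~\cite{hr} use to find common faces of vertices in dynamic embeddings.

\begin{lemma}\label{le:queries}
In an embedded biconnected weighted graph $K$, a batch of queries of the following types can be answered in time linear in the size of $K$ and the number of queries.
\begin{enumerate}[(i)]
\item Given a face $g$ and a vertex $u$, find a face at $u$ nearest to $g$.
\item Given a face $g$, distinct vertices $u,v$, and $t'\le t$, find faces at $u$ and at $v$ that lie in $B(g,t)$ and have distance at most $t'$, if such faces exist.
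\item Given distinct vertices $u,v,z$ and a radius $t$, find one face in each ball of radius $t$ that touches all three.
\end{enumerate}
\end{lemma}
\begin{proof}
Order the faces as in (T1), so that balls are intervals. The answer to (i) is $g$ itself, or its predecessor or successor among the faces at $u$.

Let $T^*$ be a minimum spanning tree of the dual. Every ball is a subtree of $T^*$. The edges of $K$ whose duals are not in $T^*$ form a spanning tree $T$ of $K$. Walking around $T$ lists all \emph{angles} of $K$, that is, all incidences of a vertex with a face, and this walk is an Euler tour of both $T$ and $T^*$. Start it at any angle, and root the two trees at the vertex and the face of that angle. In either tree, the angles of a node and its descendants form an interval of the walk.

For a vertex $u$, let $C_u$ be the closure of the set of faces at $u$ under LCAs in $T^*$. A \emph{gate from a face $g$ to $u$} is a node $c\in C_u$ such that the path from $g$ to $c$ in $T^*$ contains no other node of $C_u$. Every path in $T^*$ from $g$ to a face at $u$ contains a gate.

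Mark the nodes of $C_u$ and those of their children that have a descendant in $C_u$. There are $O(\deg u)$ marked nodes, and we find them by sorting, LCA queries, and level ancestor queries. The gates from $g$ are determined by its lowest marked ancestor $c$, possibly $g$ itself. If $c$ does not exist, the only gate is the highest node of $C_u$. If $c\in C_u$, the only gate is $c$. Otherwise the gates are the parent of $c$ and the unique highest node of $C_u$ below $c$. Hence the walk splits into $O(\deg u)$ intervals, the \emph{$u$-intervals}, on each of which the at most two gates to $u$ are constant. We compute these intervals and their gates for all $u$.

\emph{Queries of type (ii).} Let $\Pi(u,v)$ be the set of gates to $u$ from faces at $v$. Every ball that touches $u$ and $v$ contains an element of $\Pi(u,v)$. For each $u$-interval, use a range minimum query to find a vertex of least depth in $T$ that has an angle in it, and call this vertex its \emph{owner}. Suppose that a $u$-interval contains an angle of $v$, but neither the first nor the last one. Then it contains only angles of $v$ and of descendants of $v$, so $v$ is its owner. Thus $\Pi(u,v)$ is read off from the $u$-intervals owned by $v$ and from two more intervals, found by predecessor queries. Over all distinct queried pairs $(u,v)$, these sets have linear total size.

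Using (i), label each $f\in\Pi(u,v)$ with the least $r$ such that $B(f,r)$ touches $u$ and $v$. A query is positive if and only if $B(g,t)$ contains an element of $\Pi(u,v)$ with label at most $t'$. After sorting $\Pi(u,v)$ in the order of (T1), this is a range minimum query. The two faces are given by (i).

\emph{Queries of type (iii).} Let $e$ be an edge of the path from $u$ to $v$ in $T$, and let $g,g'$ be its two faces. We claim that every ball $B$ touching $u,v,z$ contains a gate from $g$ or $g'$ to one of $u,v,z$. There are at most twelve such gates, so the query can then be answered by (i) and a constant number of distance queries.

If $g\in B$, then the path from $g$ to a face of $B$ at $u$ lies in $B$ and contains a gate. The same holds for $g'$. Otherwise let $Z$ and $Z'$ be the components of $T^*-B$ that contain $g$ and $g'$. Each of them is attached to the rest of $T^*$ by a single edge. Suppose that $Z$ does not touch some $x\in\{u,v,z\}$. Then $C_x$ lies in the subtree $T^*-Z$. The path from $g$ to a face of $B$ at $x$ lies in $Z\cup B$, so its gate to $x$ is in $B$. The same holds for $Z'$.

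It remains to exclude that both $Z$ and $Z'$ touch $u,v,z$. In that case $Z=Z'$, as otherwise $B,Z,Z'$ would be three disjoint connected sets touching three vertices. Now $Z$ is the set of faces on one side of a fundamental cycle of $T$. The vertices $u$ and $v$ have faces on both sides of this cycle, so they lie on it. Then the cycle contains their path in $T$, and in particular $e$. So it separates $g$ from $g'$, which contradicts $Z=Z'$.
\end{proof}

The second subroutine combines a union-find computation with table lookup on small subtrees, in the manner of Gabow and Tarjan~\cite{gt}.

\begin{lemma}\label{le:stops}
Consider a rooted forest with values $\beta(a)\in\{0,\dots,k\}$ on its nodes, and a set of vertical paths with tolerances, specified by their ends. A \emph{stop} of a path of tolerance $t$ is a node $a$ on it with $\beta(a)>t$. The finest partition of the nodes in which the stops of each path lie in one class can be computed in linear time.
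\end{lemma}
\begin{proof}
Let $N$ be the total number of nodes and paths. We first solve the problem with $O(N)$ union-find operations and linear additional time.

Scan the paths by increasing tolerance $t$, and call a node $a$ \emph{active} while $\beta(a)>t$. Contracting the edge from each inactive node to its parent lets us find nearest active ancestors in linear total time~\cite{gt}. We start with singleton classes and keep the following invariant: each class has a member, its \emph{top}, that is an ancestor of all members, and all active nodes between a member and the top belong to the class. Deactivating nodes preserves the invariant.

To process a path that has stops, let $a$ be its lowest stop. Let $b$ be the nearest active proper ancestor of the top of the class of $a$. If $b$ exists and lies on the path, unite the classes of $a$ and $b$, keep the top of the latter, and repeat. Each union is forced, since $a$ and $b$ are stops of the same path. It joins two different classes and preserves the invariant. When the loop ends, the invariant shows that all stops of the path are in the class of $a$. There are fewer than $N$ unions, so there are $O(N)$ operations.

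By~\cite{tarjan}, $O(N)$ union-find operations on $N'\le N$ elements take $O(N\alpha(N,N'))$ time, where $\alpha$ is the inverse Ackermann function. This is $O(N)$ if $N'=O(N/\ell)$ with $\ell=\lceil\log\log N\rceil$. We now reduce to that case.

By adding $O(N)$ nodes of value $0$, which are never stops, make the forest a binary tree. Going bottom-up, mark a node whenever it would be the top of a connected set of more than $\ell$ unmarked nodes. Then mark all LCAs of marked nodes. The \emph{pieces} are the single marked nodes and the components of the unmarked nodes. There are $O(N/\ell)$ pieces, each with at most $\ell$ nodes. In each piece, at most one node has a child outside the piece. If there is such a node, the path from it to the top of the piece is the \emph{spine}, and a node of largest value on the spine is its \emph{representative}.

Each given path consists of at most two end parts, each inside one piece, and a middle part made of whole spines. If a spine contains a stop of the path, then its representative is a stop as well. Hence the required partition is the finest common coarsening of the partitions for the following three sets of requirements.
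\begin{enumerate}[(a)]
\item The middle parts, regarded as paths in the tree of representatives. This tree has $O(N/\ell)$ nodes, so the first algorithm takes linear time.
\item The end parts, and each spine with the least tolerance of a middle part containing it, which is found by (T2). These are $O(N)$ paths, each inside one piece. Scan them by increasing tolerance. Keep the active nodes of each piece, and the ancestors of each node within its piece, as bit masks. Then the stops of a path are obtained as a mask in constant time. The current partition of a piece fits in a word, and it is updated by one lookup in a table indexed by a partition and a mask. The table has $2^{O(\ell\log\ell)}$ entries and is built in $o(N)$ time.
\item For each path, one stop from each of its parts that has one, all required to be in one class. These stops are found by path maxima.
\end{enumerate}
A computation of connected components combines the three partitions.
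\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:main}
Let $G=(V,E)$ be the graph of an instance of \mwr, with any number of weights. One can decide in $O(|V|+|E|)$ time whether $G$ has a drawing without forbidden crossings. If so, one can find within the same time an embedding of the heavy edges that extends to such a drawing.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{th:formulation}, and reject if $H$ is not planar, which is tested in linear time~\cite{ht}. Lemmas~\ref{le:connected} and~\ref{le:blocks} reduce the problem to biconnected instances of linear total size. Lemmas~\ref{le:lists},~\ref{le:parallel}, and~\ref{le:equations} decide these instances. Each lemma uses a constant number of rounds of sorting, and we perform every round jointly for all blocks and skeletons. So the total time is $O(|V|+|E|+k)=O(|V|+|E|)$.

For a positive instance, Lemma~\ref{le:equations} gives an embedding of each block and a face for each listed token. The faces returned by the suitability tests give the positions of the original tokens of the block, and sorting locates the corresponding angles at their anchors. We join the blocks at these angles as in Lemma~\ref{le:blocks}, with one splice of cyclic lists per edge of $\mathcal B$. The result is an embedding of $H$ together with the bridges of Lemma~\ref{le:connected}, which record the relative positions of the components of $H$. By the proof of Theorem~\ref{th:formulation}, its restriction to $H$ extends to the required drawing.
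\end{proof}

\begin{corollary}
\hpp and {\sc Facial-Constrained Core Planarity} can be solved in linear time on all instances.
\end{corollary}

\section{Conclusions}
\label{sec:conclusions}

We showed that every monotone crossing rule can be tested in linear time. This gives an optimal bound for \hpp, and it answers the question of~\cite{ab} about more than three levels of importance.

The linear bound uses the word RAM, and we do not know whether it can be achieved on a pointer machine. It would also be interesting to characterize the positive instances by forbidden substructures, or by a Hanani--Tutte theorem like the one for {\sc Partial Planarity}~\cite{picking}. Finally, one may try to classify the rules that are not monotone. Such a classification would include {\sc Sefe} for two graphs, whose complexity is still open~\cite{ramsey}.

\end{document}
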